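\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\stick}{\operatorname{stick}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\tr}{\operatorname{tr}}

\title{Framed polygonal knots and stick numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonal link in $3$-space has two natural framings, obtained by
turning its osculating plane to the right or to the left along each
edge. We prove Bennequin type inequalities which bound the two self
linking numbers in terms of the number of edges and the Kauffman
polynomial.

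It follows that the $(2,n)$ torus link and the twist knot with $n$
crossings have stick number $\frac23n+O(1)$. Earlier lower bounds were
of order $\sqrt n$. For even $n\ge6$ both stick numbers are exactly
$\lceil 2n/3\rceil+4$, and for odd $n$ they are at most two less than
this number. We also determine the stick number of every torus knot up
to a factor $3$.

\medskip\noindent
\textbf{AMS Classification} 57K10, 57K14

\noindent
\textbf{Keywords} Stick number, framing, self linking number, Kauffman
polynomial
\end{abstract}

\section{Introduction}

\subsection{Polygons and stick number}
A \emph{polygon} is a link in $\R^3$ which consists of finitely many
straight \emph{edges}, no two consecutive ones collinear. It is
\emph{generic} if no four of its vertices are coplanar. The \emph{stick
number} $\stick(L)$ of a link class $L$ is the least number of edges of
a polygon which represents $L$. We write $T(p,q)$ for the $(p,q)$ torus
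link. We write $K_n$ for the twist knot with $n$ crossings, whose
alternating diagram consists of a clasp and $n-2$ half twists.

Negami \cite{Ne} bounded the stick number from below by a multiple of
the square root of the crossing number. Calvo \cite{C} sharpened this
bound and studied the knots with at most eight edges. Jin \cite{Ji} and
Adams, Brennan, Greilsheimer, and Woo \cite{ABGW} found the stick
numbers of certain torus knots and connected sums, using bridge and
superbridge indices. These indices are bounded on the families $T(2,n)$
and $K_n$, and the published lower bounds known to us for these families
have order $\sqrt n$.

Johnson, Mills, and Trapp \cite{JMT} and Insko and Trapp \cite{IT}
showed that a supercoiled pair of strands makes $n$ half twists with
about $\frac23n$ edges. It is conjectured that this is optimal: for odd
$n$ the formula $\stick(T(2,n))=\lceil 2n/3\rceil+4$ is recorded as open
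by Klotz \cite[Section 3.6]{Kl}, and it is supported by computer
experiments \cite{CRSS}. We settle the question of the growth rate, and
prove the formula for even $n$.

\begin{thm}\label{thmstick}
Let $n\ge5$. If $n$ is even then
\[
\stick(T(2,n))=\stick(K_n)=\lceil 2n/3\rceil+4 .
\]
If $n$ is odd then both stick numbers are at most $\lceil 2n/3\rceil+4$,
and
\[
\stick(T(2,n))\ge\tfrac13(2n+8),\qquad \stick(K_n)\ge\tfrac13(2n+10).
\]
\end{thm}

\noindent
Theorem \ref{thmstick} is proved in Subsection \ref{pfthmstick}. We know
of no earlier infinite family of prime alternating knots with known stick
numbers. For odd $n$ the theorem falls short of the exact conjecture: it
leaves a gap of one edge for $T(2,n)$, or two if $n\equiv2\pmod 3$.

\subsection{Torus knots and twisting}
Jin \cite{Ji} proved that $\stick(T(p,q))\le 2q$ for coprime $2\le p<q$,
with equality if $q<2p$. This bound has the right order for all torus
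knots.

\begin{thm}\label{thmtorus}
If $2\le p<q$ are coprime then $\stick(T(p,q))\ge\frac23(p+q+2)$.
\end{thm}

The rate $\frac23$ in Theorem \ref{thmstick} is a general feature of
twisting.

\begin{thm}\label{thmtwist}
Let $L_n$, $n\in\Z$, be obtained from a link diagram by inserting $n$
half twists between two adjacent strands. Assume that the Kauffman
polynomials of the $L_n$ do not all agree up to powers of the framing
variable. Then $\stick(L_n)=\frac23|n|+O(1)$.
\end{thm}

\noindent
Theorems \ref{thmtorus} and \ref{thmtwist} are proved in Subsections
\ref{pfthmtorus} and \ref{pfthmtwist}.

\subsection{Self linking numbers of polygons}
Ekholm and Wolff \cite{EW} studied knots given by the $2$-jet of a
function. Such a knot has a natural framing. By applying the Bennequin
inequality \cite{Be} for both orientations of space, they confined its
self linking number to an interval governed by the knot class and the
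number of critical points. They also split the self linking number
according to the cyclic distance between arcs. We follow their plan, with
polygons in place of holonomic knots and vertices in place of critical
points.

The role of the $2$-jet is played by the \emph{osculating plane} at a
vertex, which is spanned by the two edges meeting there. A \emph{plane
field} $\Pi$ on a polygon $P$ assigns continuously to each $x\in P$ a
plane containing every edge through $x$. Along each component $C$ the
normal lines of $\Pi$ sweep out a narrow band $B_C$, which may be a
M\"obius band. Orient $\pa B_C$ parallel to $C$ and define
\[
S(P,\Pi)=\tfrac12\sum_C\lk(C,\pa B_C)\in\tfrac12\Z .
\]
Let $\theta_e\in\R$ be the angle through which $\Pi$ turns along the edge
$e$, right-handed turning counted as positive. Let $S^+(P)$ be the value
of $S(P,\Pi)$ when all $\theta_e\in[0,\pi)$, and let $S^-(P)$ be its
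value when all $\theta_e\in(-\pi,0]$. These are variants of the self
linking number of Banchoff \cite{Ba}, in which the pairs of edges at
cyclic distance two are weighted differently from the other pairs.

We use the Dubrovnik form $\Lambda(D)\in\Z[a^{\pm1},z^{\pm1}]$ of the
Kauffman polynomial, see \cite{Ka} and \cite[Chapters 15 and 16]{L}. It
is the regular isotopy invariant of unoriented diagrams which satisfies
\begin{equation}\label{skein}
\Lambda(D_+)-\Lambda(D_-)=z\bigl(\Lambda(D_0)-\Lambda(D_\infty)\bigr),
\end{equation}
is multiplied by $a$ when a positive curl is added, and equals
$\delta^\mu$ on $\mu$ disjoint circles, where $\delta=1+(a-a^{-1})/z$.
For a link with $\mu$ components all exponents of $z$ are at least
$-\mu$. Taking the mirror image replaces $(a,z)$ by $(a^{-1},-z)$. If
$\wri(D)$ is the sum of the signs of those crossings where a component
crosses itself, then $F=a^{-\wri(D)}\Lambda(D)$ depends only on the link
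class. We say that a monomial \emph{occurs} in a polynomial if its
coefficient is nonzero.

\begin{thm}\label{thmineq}
Let $P$ be a polygon with $N$ edges. If $a^jz^k$ occurs in $F(P)$ then
\begin{align}
S^+(P)+j&\le N+2k,\label{upper}\\
S^-(P)+j&\ge-(N+2k).\label{lower}
\end{align}
In particular $S^+(P)\le N-3$ if $P$ is an unknot.
\end{thm}

\begin{cor}\label{corspan}
Let $P$ be a polygon with $N$ edges, $\tau$ of whose components are
triangles. If $a^jz^k$ and $a^{j'}z^{k'}$ occur in $F(P)$ then
\begin{equation}\label{span}
j-j'\le\tfrac32(N+\tau)+2(k+k').
\end{equation}
\end{cor}

\noindent
Theorem \ref{thmineq} and Corollary \ref{corspan} are proved in
Subsections \ref{pfthmineq} and \ref{pfcorspan}. Unlike \cite{EW}, we do
not pass to Legendrian knots. We use instead a skein induction, modelled
on the proofs of the polynomial versions of the Bennequin inequality, see
Morton \cite{M1}, Franks and Williams \cite{FW}, Rudolph \cite{R}, and Ng
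\cite{Ng}.

\section{Motions of framed polygons}
For a polygon $P$ with a plane field $\Pi$, put
\[
m(P,\Pi)=\sum_e\lfloor\theta_e/\pi\rfloor,\qquad
\Lambda(P,\Pi)=a^{S(P,\Pi)}F(P).
\]
The number $m$ is defined also when $P$ has self intersections. The
following properties are immediate from the definitions.
\begin{itemize}
\item[{\bf P1}]
Plane fields on $P$ with the same angles $\theta_e$ are homotopic. The
angles are determined by $P$ modulo $\pi$, and adding $\pi$ to one of
them adds $\frac12$ to $S$. Hence
\[
S^+(P)=S(P,\Pi)-\tfrac12m(P,\Pi).
\]
\item[{\bf P2}]
If the vertices move continuously and consecutive edges remain
non-collinear, then $\Pi$ can be carried along so that the $\theta_e$
vary continuously. Both $S$ and $\Lambda$ are constant as long as the
polygon is embedded.
\item[{\bf P3}]
A sufficiently small motion does not increase $m$, since the integer part
is upper semicontinuous.
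\end{itemize}

\begin{lma}\label{lmacross}
Let a polygon with $N$ edges move together with a plane field. Assume that
at some instant two non-adjacent edges pass transversely through each
other at an interior point $c$ of both, and that there is no other self
intersection. Let $m_*$ be the value of $m$ at this instant. Then
$\Lambda$ jumps by
\[
\pm z\bigl(\Lambda(Q_0,\Pi_0)-\Lambda(Q_\infty,\Pi_\infty)\bigr),
\]
where $Q_0$ and $Q_\infty$ are polygons with $N+2$ edges, and both have
$m\le m_*$.
\end{lma}

\begin{proof}
Let $H$ be the plane spanned by the two edges. Without changing the
$\theta_e$ we may assume that the plane field equals $H$ near $c$ on both
edges. Cut the two edges at $c$. The four half edges can be joined in
adjacent pairs in two ways. Each way gives a singular polygon with $N+2$
edges and two vertices at $c$, both with osculating plane $H$. It
inherits the plane field, and it has $m\le m_*$ because
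$\lfloor x\rfloor+\lfloor y\rfloor\le\lfloor x+y\rfloor$. Move each of
the two new vertices slightly into its own angle in $H$. This gives $Q_0$
and $Q_\infty$, and $m\le m_*$ persists by {\bf P3}.

Consider the polygons just before and after the instant, together with
$Q_0$ and $Q_\infty$. Up to framed isotopy these four links agree outside
a small ball around $c$. Inside the ball they are the four tangles of
\eqref{skein}, with the blackboard framing of $H$. Round the corners and
project in a generic direction close to the normal of $H$. For each of
the four diagrams $D$, the difference $S-\wri(D)$ is the total twisting
of the band relative to the blackboard framing. This twisting is additive
over arcs and independent of orientations, so it is the same in all four
cases. The lemma now follows from \eqref{skein}.
\end{proof}

Write $[u,v,w,x]=\det(v-u,w-u,x-u)$. This alternating function is
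positive exactly when the shortest rotation about the axis $v-u$, taking
the half plane through $w$ to the half plane through $x$, is
right-handed.

\begin{lma}\label{lmavertex}
A component of a generic polygon which is not a triangle has, in one of
its two orientations, consecutive vertices $u,v,w,x,y$ such that either
\begin{itemize}
\item[{\rm(i)}] $[u,v,w,x]<0$, or
\item[{\rm(ii)}] the edge $uv$ is disjoint from the plane through $w,x,y$.
\end{itemize}
(For a quadrilateral $y=u$.)
\end{lma}

\begin{proof}
Assume that (i) never holds. Since $[v,w,x,u]=-[u,v,w,x]$, the component
has at least five vertices. Let $p_{-2},\dots,p_2$ be consecutive
vertices such that $p_0$ is an extreme point of its convex hull. Let
$\lambda_i$ be $(-1)^i$ times the bracket of the four of them other than
$p_i$. Then all $\lambda_i\ne0$, and
\[
\sum\lambda_ip_i=0,\qquad\sum\lambda_i=0,\qquad
\lambda_{-2}>0,\qquad\lambda_2>0 .
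\]
If $\lambda_{-1}$ and $\lambda_1$ were both positive then $p_0$ would be
a convex combination of the other four points. Reversing the orientation
if necessary, we may thus assume $\lambda_{-1}<0$. Let $f$ be a nonzero
affine function which vanishes at $p_0,p_1,p_2$. Then
$\lambda_{-2}f(p_{-2})+\lambda_{-1}f(p_{-1})=0$. Hence $f(p_{-2})$ and
$f(p_{-1})$ have the same sign, which is (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thmineq}}\label{pfthmineq}
Inequality \eqref{lower} is \eqref{upper} for the mirror image of $P$. By
{\bf P1}, \eqref{upper} is equivalent to the following statement: if
$a^jz^k$, $j\in\frac12\Z$, occurs in $\Lambda(P,\Pi)$ then
\begin{equation}\label{claim}
j\le N+2k+\tfrac12m(P,\Pi).
\end{equation}
We prove this by induction on $N+3k$. Since $P$ has at most $N/3$
components, there is nothing to prove when $N+3k<0$. By {\bf P2} and
{\bf P3} we may assume that $P$ is in general position. Write
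$m_0=m(P,\Pi)$.

Suppose that we move $P$, and that $m\le m_0$ at an instant as in Lemma
\ref{lmacross}. If $a^jz^k$ occurs in the jump of $\Lambda$, then
$a^jz^{k-1}$ occurs for a polygon with $N+2$ edges and $m\le m_0$. Since
$(N+2)+3(k-1)<N+3k$, the inductive hypothesis gives
\[
j\le(N+2)+2(k-1)+\tfrac12m_0=N+2k+\tfrac12m_0 .
\]
It is therefore enough to find a motion with $m\le m_0$ at all self
intersections, which ends at a polygon whose monomials $a^jz^k$ satisfy
$j\le N+2k+\frac12m_0$.

Assume first that all components are triangles. Translate them far apart
along generic vectors. This does not change $m$. At the end we have a
split union of triangles, for which $S^+=0$, and so
$\Lambda=a^{m_0/2}\delta^{N/3}$. The monomials $a^jz^k$ of $\delta$
satisfy $j-2k\le3$, and \eqref{claim} follows.

Otherwise choose $u,v,w,x,y$ as in Lemma \ref{lmavertex}, and let $t$ be
the vertex which precedes $u$. We move only $v$, in two stages. First
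slide $v$ along its edge towards $u$, until the triangle $uvw$ is no
longer pierced by any edge. The edge $vw$ passes through the piercing
edges one at a time, as in Lemma \ref{lmacross}. Then move $v$ straight
to the midpoint of $uw$. No self intersections occur in the second stage.

Throughout the motion, including its final instant, take the plane at $v$
to be the plane $H$ of the original triangle $uvw$. Only the planes at
$u$ and $w$ move. Thus only the angles of the four distinct edges $tu$,
$uv$, $vw$, $wx$ can change.
\begin{itemize}
\item
The planes at $u$ and $w$ contain $t$ and $x$, respectively, so they never
equal $H$. Hence $\theta_{uv}$ and $\theta_{vw}$ are never multiples of
$\pi$, and their contributions to $m$ are constant.
\item
The plane at $w$ turns monotonically about $wx$, through the planes
spanned by $wx$ and a point which runs from the original $v$ to $u$. In
case (i) we have $[w,x,v,u]=-[u,v,w,x]>0$. Then this turning is
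right-handed about $x-w$, so $\theta_{wx}$ decreases. In case (ii)
$\theta_{wx}$ is never a multiple of $\pi$. In neither case does its
contribution to $m$ increase.
\item
The plane at $u$ is fixed in the first stage, and turns about $tu$ by
less than $\pi$ in the second. Hence the contribution of $\theta_{tu}$ is
constant in the first stage and grows by at most $1$ in the second.
\end{itemize}
It follows that $m\le m_0$ at all self intersections, and that
$m\le m_0+1$ at the end. Now erase the vertex $v$. Since
$\lfloor x+y\rfloor\le\lfloor x\rfloor+\lfloor y\rfloor+1$, we obtain a
polygon with $N-1$ edges and $m\le m_0+2$. By the inductive hypothesis its
monomials $a^jz^k$ satisfy
\[
j\le(N-1)+2k+\tfrac12(m_0+2)=N+2k+\tfrac12m_0 .
\]
This proves \eqref{claim}. For the unknot $F=\delta$, in which $az^{-1}$
occurs, and the last statement of the theorem follows.\qed

\subsection{Proof of Corollary \ref{corspan}}\label{pfcorspan}
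Perturb $P$ so that it is generic. The osculating planes at the ends of an
edge are then distinct, unless the edge belongs to a triangle. Hence
$S^+(P)-S^-(P)=\frac12(N-3\tau)$ by {\bf P1}. Subtract \eqref{lower} for
$a^{j'}z^{k'}$ from \eqref{upper} for $a^jz^k$.\qed

\section{Bands along polygons}\label{bands}
The constructions in this section are a version of the supercoiling of
\cite{JMT,IT}. We include proofs since exact edge counts are needed.

\begin{lma}\label{lmacore}
For each $M\ge4$ there is a generic polygonal unknot $C$ with $M$ edges
and $S^+(C)=M-3$.
\end{lma}

\begin{proof}
Let $P$ be a polygonal unknot, and let $c$ be a vertex with osculating
plane $H$. Choose a plane field with $m=0$ which equals $H$ near $c$.
Prolong both edges slightly beyond $c$, join the new endpoints by an
edge, and extend the field by $H$. Then still $m=0$. Separate the two
edges at $c$ by a small motion, so that a positive curl is formed. The
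result is an unknot with one more edge. Its $S$ has grown by $1$, and
$m\le0$ by {\bf P3}. By {\bf P1}, $S^+$ has grown by at least $1$.

Start from a triangle, apply this $M-3$ times, and perturb to a generic
polygon. Then $S^+\ge M-3$, and equality holds by Theorem \ref{thmineq}.
\end{proof}

We say that a band $B$ with core $C$ has $n$ \emph{half twists} if
$\lk(C,\pa B)=n$. Cutting the band across and hooking its two ends
together by a clasp turns $\pa B$ into a knot, which we call a
\emph{clasped double} of $C$ with $n$ half twists. If $C$ is unknotted
and $n>0$, then $\pa B$ is $T(2,n)$ and one of the two clasps gives
$K_{n+2}$.

\begin{lma}\label{lmadouble}
Let $C$ be a generic polygonal knot with $M\ge4$ edges and put
$n_0=2S^+(C)+M$.
\begin{itemize}
\item[{\rm(a)}]
If $n_0-M\le n\le n_0$ then the boundary of a band along $C$ with $n$
half twists is represented by a polygon with $2M$ edges, two of them
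arbitrarily close to each edge of $C$. If $n=n_0+1$ then $2M+1$ edges
suffice.
\item[{\rm(b)}]
If $|n-n_0|\le1$ then both clasped doubles of $C$ with $n-2$ half twists
are represented with the same number of edges as in {\rm(a)}.
\end{itemize}
\end{lma}

\begin{proof}
Let $c_i$, $i\in\Z/M$, be the vertices and let $t_i$ be the unit vector
from $c_i$ to $c_{i+1}$. Let $H_i$ be the osculating plane at $c_i$, with
unit normal $\nu_i$ in the direction of $t_{i-1}\times t_i$. Let
$\theta_i\in(0,\pi)$ be the angle about $t_i$ from $H_i$ to $H_{i+1}$.

Consider a Lipschitz vector field $d$ along $C$, defined up to sign, which
is transverse to the edges and at each $c_i$ is transverse to $H_i$. For
any Lipschitz vector field $g$ and small $\epsilon>0$, the points
\[
x+\epsilon\bigl(g(x)+r\,d(x)\bigr),\qquad x\in C,\quad |r|\le1,
\]
form an embedded band. Its isotopy class depends only on the homotopy
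class of $d$ among such fields.

(a) Put $d_i=t_{i-1}+t_i+\eta\nu_i$, with $\eta>0$ small. Seen along
$t_{i-1}$ the line of $d_i$ makes a small angle $\gamma_i>0$ with $H_i$.
Seen along $t_i$ it makes the angle $-\gamma_i$. Let $g=0$, and let $d$
run linearly from $d_i$ to $\pm d_{i+1}$ on the edge $c_ic_{i+1}$. The
boundary of the band is then a polygon with $2M$ edges. For one choice of
the sign, $d$ turns about the edge by
\[
\phi_i=\theta_i+\gamma_i+\gamma_{i+1}\in(0,\pi),
\]
and for the other it turns by $\phi_i-\pi$. Make the first choice on all
edges. Deform $d$ by moving each $d_i$ linearly to $\nu_i$. Then each
$\gamma_i$ grows to $\pi/2$, and $d$ becomes the normal field of a plane
field with angles $\theta_i+\pi$. By {\bf P1} the band has
$2S^+(C)+M=n_0$ half twists. Each change of a sign removes one half twist.

To add a half twist, change the sign on one edge and let $d'$ be the
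resulting linear field there. Replace it by a field $d$ with the same end
values, which is linear on each half of the edge and turns by
$\phi_i+\pi<2\pi$. Take $g=d'-d$ on this edge. The side $r=1$ of the band
is then straight along the edge, and the side $r=-1$ has one new vertex.

(b) In (a) at most one edge is treated in a special way. Assume that it
does not end at $c_0$. Delete the four edges along $c_{-1}c_0$ and
$c_0c_1$. Fix a small $\rho>0$ and let $\epsilon\ll\rho$. Join the two
vertices $c_{-1}\pm\epsilon d_{-1}$ to $c_0+\rho t_{-1}$, and join the two
vertices $c_1\pm\epsilon d_1$ to $c_0-\rho t_0+\epsilon h\nu_0$, where
$h\in\R$. The number of edges is unchanged, and the new edges form two
flat hairpins which pass close to $c_0$.

Neither $d_{-1}$ nor $d_1$ is parallel to $H_0$. Near $c_0$ the two edges
of each hairpin therefore have heights over $H_0$ which differ by a
nonzero multiple of $\epsilon$, up to $O(\epsilon^2)$. For suitable $h$
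the two pairs of heights interlace, in either of the two possible orders.
Keeping these heights, turn each hairpin near $c_0$ until it is
perpendicular to $H_0$. Viewed in the direction $t_0-t_{-1}$, the hairpins
now form a standard clasp in a band with $d(c_0)=\nu_0$. The two orders
give the two clasps.

On the edge $c_0c_1$, measure angles from $H_0$. In (a) the field, once
deformed to $\nu_0$ at $c_0$, turned from $-\pi/2$ to
$\theta_0+\gamma_1\in(0,\pi)$. Now it is never parallel to $H_0$, so it
turns from $\pi/2$ to $\theta_0+\gamma_1$. One half twist is thus lost on
this edge, and in the same way one is lost on $c_{-1}c_0$.
\end{proof}

\section{Twisting and the Kauffman polynomial}
Let $D_n$ be obtained from a diagram $D_0$ by inserting $n$ right-handed
half twists between two adjacent strands. Let $D_\infty$ be obtained by
replacing the two strands by a cap and a cup. Then \eqref{skein} gives
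\[
\Lambda(D_{n+1})-\Lambda(D_{n-1})
=z\bigl(\Lambda(D_n)-a^{-n}\Lambda(D_\infty)\bigr).
\]
Put $b=a-a^{-1}$ and $E=\Lambda(D_\infty)/\delta$. Then $E$ is a Laurent
polynomial, and it is nonzero since it equals $1$ at $a=1$. As
$z(\delta-1)=b$, the sequence $a^{-n}E$ satisfies the same recursion.
Hence
\begin{equation}\label{rec}
\Lambda(D_n)=a^{-n}E+R_n,\qquad R_{n+1}=R_{n-1}+zR_n .
\end{equation}
In particular the exponents of $a$ in $R_n$ are bounded independently of
$n$. Since \eqref{span} involves only the difference $j-j'$, it may be
applied to the monomials of $\Lambda(D_n)$.

\subsection{Proof of Theorem \ref{thmstick}}\label{pfthmstick}
Apply Lemma \ref{lmadouble} to the unknot of Lemma \ref{lmacore}, for
which $n_0=3M-6$. It represents $T(2,n)$ and $K_n$ with $2M$ edges if
$n=3M-7$ or $n=3M-6$, and with $2M+1$ edges if $n=3M-5$. In each case this
number is $\lceil 2n/3\rceil+4$, and all $n\ge5$ are covered.

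Let $P$ be a polygon with $N$ edges which represents $T(2,n)$. For the
standard diagrams $D_n$ we have $\Lambda(D_0)=\delta^2$,
$\Lambda(D_1)=a\delta$, and $E=1$. Thus
\[
R_0=b^2z^{-2}+2bz^{-1},\qquad R_1=abz^{-1}+b .
\]
All exponents of $a$ in $R_n$ lie in $[-2,2]$, so $a^{-n}z^0$ occurs in
$\Lambda(D_n)$. The coefficients of $a^2$ in $R_0$ and $R_1$ are $z^{-2}$
and $z^{-1}$. By \eqref{rec}, $a^2z^{-2}$ occurs in $\Lambda(D_n)$ for
even $n$, and $a^2z^{-1}$ occurs for odd $n$. If no component of $P$ is a
triangle then \eqref{span} gives
\[
n+2\le\tfrac32N-4\quad(n\text{ even}),\qquad
n+2\le\tfrac32N-2\quad(n\text{ odd}),
\]
as required. If a component is a triangle then $n$ is even. After a
perturbation, the other component crosses the plane of the triangle at
most $\frac12(N-3)$ times in each direction. The linking number is $n/2$,
so $N\ge n+3\ge\frac23n+4$.

Next let $D_n$ be the standard diagram of $K_{n+2}$, with the clasp chosen
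so that $D_n$ is alternating for $n>0$. Then $D_0$ and $D_{-1}$ are
diagrams of the unknot with writhes $2$ and $-1$, and $D_\infty$ is the
standard diagram of the Hopf link. Thus $E=\delta+zb$ and
\[
R_0=ab^2z^{-1}+ab-bz,\qquad R_{-1}=-b^2z^{-1}-b-abz .
\]
By \eqref{rec} the coefficient of $z^{-1}$ in $R_n$ depends only on the
parity of $n$. For the diagram $D_{n-2}$ of $K_n$, the coefficient of
$z^{-1}$ in $\Lambda$ is therefore
\[
a^{2-n}b+ab^2\quad(n\text{ even}),\qquad
a^{2-n}b-b^2\quad(n\text{ odd}).
\]
Its extreme exponents differ by $n+2$ and $n+1$, respectively. By
\eqref{span} this difference is at most $\frac32\stick(K_n)-4$. The
theorem follows.\qed

\subsection{Proof of Theorem \ref{thmtorus}}\label{pfthmtorus}
Let $P$ be a generic polygon with $N$ edges which represents the positive
torus knot $T(p,q)$. For any knot, the coefficient of $z^{-1}$ in $F$ is
$b\,\Gamma(a^{-1})$, where $\Gamma(v)$ is the HOMFLY polynomial at $z=0$,
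see \cite[Chapter 16]{L}. By the formula of Jones
\cite[Theorem 9.7]{Jo}, the lowest term of $\Gamma$ for $T(p,q)$ is
$\frac{(p+q-1)!}{p!\,q!}\,v^{(p-1)(q-1)}$. Hence $a^{p+q-pq}z^{-1}$ occurs
in $F(P)$, and \eqref{upper} gives
\begin{equation}\label{top}
S^+(P)\le pq-p-q+N-2 .
\end{equation}

For a bound in the other direction we double $P$. Let $D_0$ be the
blackboard double of a diagram of $T(p,q)$ with writhe $pq$. We use the
formula of Rosso and Jones \cite{RJ,M2} for the tensor square of the
vector representation of $SO(2\ell+1)$, $\ell$ large. Expand
$(\tr g^p)^2=\sum c_\lambda\chi_\lambda(g)$ in irreducible characters.
Here $\lambda$ runs over the partitions with $|\lambda|\le2p$, and
$c_\lambda$ is independent of $\ell$. For $z=\xi-\xi^{-1}$ and
$a=\xi^{2\ell}$ the formula states that
\begin{equation}\label{rj}
\Lambda(D_0)=\sum_\lambda c_\lambda
\bigl(a^{|\lambda|}\xi^{\kappa_\lambda}\bigr)^{q/p}\Delta_\lambda(a,\xi).
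\end{equation}
The integer $\kappa_\lambda$ is twice the sum of the contents of
$\lambda$. The quantum dimension $\Delta_\lambda$ is a Laurent polynomial
in $a$ over $\mathbb Q(\xi)$, independent of $\ell$, with exponents in
$[-|\lambda|,|\lambda|]$, see Wenzl \cite{W}. Since \eqref{rj} holds for
all large $\ell$, it is an identity in $a$ and $\xi$.

As $q>p$, the terms with $\lambda\ne\emptyset$ contain only positive powers
of $a$. The coefficient of $a^0$ in $\Lambda(D_0)$ is thus the integer
$c_\emptyset=\int(\tr g^p)^2\,dg$. This is the sum of the squares of the
multiplicities in the virtual character $\tr g^p$. That character has
degree $2\ell+1$, which is less than the degree of the irreducible
character with the same highest weight. So it has at least two
constituents, and $c_\emptyset\ge2$.

Now insert $n$ half twists between the two components of $D_0$. Then
$D_\infty$ is a diagram of the unknot with writhe $0$, so $E=1$. Let
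$r_n(z)$ be the coefficient of $a^0$ in $R_n$. We have
$r_0=c_\emptyset-1\ne0$. Since $D_1$ is a knot diagram, the exponents of
$z$ in $r_1$ are at least $-1$. Let $\sigma$ be the coefficient of $z^{-1}$
in $r_1$. By \eqref{rec}, the constant term of $r_n$ for even $n$ is
$c_\emptyset-1+\frac12n\sigma$. Also $\wri(D_n)=2pq$ for even $n$. Hence
$a^{-2pq}z^0$ occurs in $F(D_n)$ for all even $n$, with at most one
exception.

Lemma \ref{lmadouble}(a), applied to $P$, represents $D_n$ for at least
two even values of $n$ by a polygon with $2N$ edges. Its two components
are small perturbations of the generic polygon $P$, so its $S^-$ equals
$2S^-(P)$. Now \eqref{lower} gives $S^-(P)\ge pq-N$. Together with
\eqref{top} and $S^+(P)-S^-(P)=N/2$, this yields
$p+q+2\le\frac32N$.\qed

\subsection{Proof of Theorem \ref{thmtwist}}\label{pfthmtwist}
By assumption the $R_n$ in \eqref{rec} do not all vanish. Choose $j$ such
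that the coefficients $r_n(z)$ of $a^j$ in $R_n$ do not all vanish. With
$z=\xi-\xi^{-1}$, the recursion gives
\[
r_n=\alpha\,\xi^n+\beta\,(-\xi)^{-n},
\]
where $\alpha$ and $\beta$ are rational functions of $\xi$, not both zero.
Let $k_0$ be the smaller of their orders at $\xi=1$. If the order of $r_n$
exceeds $k_0+1$, then $\alpha\ne0$ and
$-\beta/\alpha=(-1)^n\xi^{2n}+O((\xi-1)^2)$. This holds for at most one
$n$. For all other $n$, some $a^jz^k$ with $k\le k_0+1$ occurs in $R_n$.

Fix a monomial $a^{j'}z^{k'}$ which occurs in $E$. For large $|n|$ the two
summands in \eqref{rec} have no exponent of $a$ in common, so $a^jz^k$ and
$a^{j'-n}z^{k'}$ both occur in $\Lambda(D_n)$. The number of components of
$L_n$ is bounded, and \eqref{span} gives $|n|\le\frac32\stick(L_n)+O(1)$.

For the upper bound (compare \cite{IT}) we may assume $n>0$, by taking
mirror images. The link $L_n$ consists of a fixed polygonal tangle outside
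a ball, and of the two sides of a twisted band along an unknotted arc
inside the ball. Let this arc contain two sides of a fixed triangle. Carry
out the construction of Lemma \ref{lmacore} on the triangle, with all
curls near the common vertex of these two sides. Take the band with $3M-6$
half twists from Lemma \ref{lmadouble}(a), and remove its part along the
third side. The two ends of the remaining band can be joined to the tangle,
following the arc, with a bounded number of edges and a bounded amount of
twisting. This gives $2M+O(1)$ edges and $3M+O(1)$ half twists. Take
$M=\lceil n/3\rceil$, and correct the number of half twists with $O(1)$
further edges.\qed

\section{Examples}
Theorem \ref{thmstick} gives the following values, where knots are named
as in Rolfsen's table:
\[
\stick(8_1)=\stick(9_2)=\stick(T(2,8))=10,\qquad
\stick(10_1)=\stick(T(2,10))=11 .
\]
More generally, its two bounds for $K_n$ determine the stick number
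whenever $n$ is divisible by $2$ or by $3$.

Taking $k=k'=-1$ in \eqref{span} shows that every nontrivial knot $K$
satisfies
\[
\stick(K)\ge\tfrac23\operatorname{span}\Gamma+4,
\]
where $\operatorname{span}\Gamma$ is the difference of the extreme
exponents of its HOMFLY polynomial at $z=0$. The figure eight knot has
$\Gamma=v^{-2}-1+v^2$, and we recover the classical fact that it needs
seven edges.

Finally, consider the polygon with $N=2M$ edges which represents $T(2,n)$,
$n=3M-6$, in Section \ref{bands}. If $M$ is even then $S^+=2M-6$. Equality
holds in \eqref{upper} for $a^2z^{-2}$ and in \eqref{lower} for
$a^{-n}z^0$. If $M$ is odd then $S^+=2M-6+n$. Equality still holds in
\eqref{lower}, for $a^{-2n}z^0$, but for $a^{2-n}z^{-1}$ the two sides of
\eqref{upper} differ by $2$. This difference is the source of the gap for
torus knots in Theorem \ref{thmstick}.

\end{document}
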